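\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{eucal}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Theorem1}{Theorem}

\newcommand{\Mon}{\mathfrak C}
\newcommand{\Moneq}{\mathfrak C^{eq}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\tri}{\triangleleft}
\newcommand{\nwor}{\not\perp^{w}}

\title{Weakly quasi-o-minimal theories with few countable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Moconja and Tanovi\'c that a weakly quasi-o-minimal theory with few countable models has simple semiintervals and convex 1-types.
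\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Moconja and Tanovi\'c study countable models of weakly quasi-o-minimal theories in the series \cite{MT,MT1,MT2}. The first paper settles the binary case, and the second shows that a definable shift yields $2^{\aleph_0}$ countable models. Our purpose is to give a short proof of the main result of the third, \cite[Theorem 1]{MT2}, which we state in contrapositive form.

\begin{Theorem1}\label{Thm main}
If $T$ is a countable, weakly quasi-o-minimal theory and $I(T,\aleph_0)<2^{\aleph_0}$, then:
\begin{enumerate}[(1)]
\item $T$ has simple semiintervals;
\item every type in $S_1(T)$ is convex.
\end{enumerate}
\end{Theorem1}

The original proof of (1) builds a shift by means of the upper monotonicity theorem of \cite{MTwom}, and passes between different orders on a type by classifying them. It then quotes the main theorem of \cite{MT1}, which rests on a theory of forking, orthogonality and triviality for weakly o-minimal types. Part (2) takes a further construction of models, almost atomic over Morley sequences.

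The proof below uses only compactness, indiscernible sequences, atomic models and the omitting types theorem. It quotes no result from the papers above and, in particular, includes a proof of the theorem on shifts. There are three simplifications.
\begin{itemize}
\item Models are counted once, in Lemma \ref{Lemma gap}, which serves both parts of the theorem.
\item The theory of trivial types is replaced by one induction on the length of a tuple, Lemma \ref{Lemma chains}.
\item In Proposition \ref{Prop simple} a monotone family is obtained just by taking unions. This needs no monotonicity theorem and treats all orders on a type at once.
\end{itemize}
The same tools give a direct proof of the principal application, \cite[Theorem 2]{MT2}.

\begin{Theorem1}\label{Thm Martin}
Every almost $\aleph_0$-categorical, weakly quasi-o-minimal theory satisfies Martin's conjecture.
\end{Theorem1}

We keep the overall route of \cite{MT2}, from shifts to semiintervals to convexity. Simplicity of semiintervals goes back to Baizhanov and Kulpeshov \cite{BK}, and shifts to the quasi-successors of Alibek, Baizhanov and Zambarnaya \cite{ABZ}. The idea of contradicting smallness by iterating a formula that splits a gap occurs in the argument for quasi-successors; see \cite[Section 3]{BZ}. The closest model for Section \ref{Section shifts} is Tanovi\'c's treatment of discrete orders \cite{Tan}, which builds on work of Ili\'c: there, too, widely spaced tuples are shown to have a unique type, and a type is then omitted. Other borrowed ideas are credited where they are used.

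\smallskip
The paper is organized as follows. Section \ref{Section gaps} sets up the relation $\tri$ on the locus of a type and contains the construction of models. Shifts are excluded in Section \ref{Section shifts}, and the proof of Theorem \ref{Thm main} is completed in Section \ref{Section simple}. Theorem \ref{Thm Martin} is proved in Section \ref{Section Martin}. Section \ref{Section remarks} comments on the scope of the argument.

\subsection{Preliminaries}

We fix a complete countable theory $T$ with monster model $\Mon$ and a $0$-definable linear order $<$ on $\Mon$. We assume throughout that $T$ is {\em weakly quasi-o-minimal}: each definable subset of $\Mon$ is a Boolean combination of convex sets and $0$-definable sets. Definability allows parameters. Parameter sets $A,B$ are small subsets of $\Moneq$, and $S_1(A)$ consists of the complete types over $A$ of elements of $\Mon$. A subset of the locus $p(\Mon)$, or of a power of it, is {\em relatively $A$-definable} if it is the trace of an $A$-definable set. We write $X<Y$ if $x<y$ for all $x\in X$ and $y\in Y$.

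We say that $T$ has {\em few models} if $I(T,\aleph_0)<2^{\aleph_0}$. This property and weak quasi-o-minimality are preserved by naming finitely many elements. A theory with few models is {\em small}: $S_n(A)$ is countable for all $n$ and all finite $A$. In a small theory, over any finite set, every nonempty closed set of types has an isolated point, the isolated types are dense, and an atomic model exists.

\begin{Definition}\label{Def basic}
\begin{enumerate}[(a)]
\item A type $p\in S_1(T)$ is {\em convex} if $p(\Mon)$ is a convex subset of a $0$-definable linear order.
\item Let $p\in S_1(A)$, let $\prec$ be a relatively $A$-definable linear order on $p(\Mon)$, and let $a\models p$. A {\em $(p,\prec)$-semiinterval} with minimum $a$ is a relatively $Aa$-definable, $\prec$-convex set $S_a\subseteq p(\Mon)$ whose $\prec$-least element is $a$. A relatively $A$-definable equivalence relation $E$ on $p(\Mon)$ {\em determines} $S_a$ if
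\[S_a=\{x\in p(\Mon)\mid a\preceq x\land E(a,x)\}.\]
\item $T$ has {\em simple semiintervals} if, for all $A$, $p$ and $\prec$ as in (b), every $(p,\prec)$-semiinterval is determined by such a relation.
\end{enumerate}
\end{Definition}

In \cite{MT2}, condition (c) is imposed only when $(p,\prec)$ is a weakly o-minimal pair. We will not need that restriction.

\section{Cuts and gaps}\label{Section gaps}

By a {\em cut} we mean a definable initial part of $(\Mon,<)$. Cuts are linearly ordered by inclusion. The first two lemmas are known (see \cite[Lemma 3.6 and Theorem 4]{MTwom}), and we include their proofs.

\begin{Lemma}\label{Lemma cuts}
Let $p\in S_1(A)$ and $B\supseteq A$. If $a<b$ realize $p$ and $a\not\equiv b\,(B)$, then some $B$-definable cut contains $a$ but not $b$. Consequently, the locus of every extension of $p$ in $S_1(B)$ is convex in $p(\Mon)$.
\end{Lemma}
\begin{proof}
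Let $D$ be a $B$-definable set containing exactly one of $a,b$. Call an increasing sequence {\em alternating} if exactly one of any two consecutive terms lies in $D$. On $p(\Mon)$ the set $D$ agrees with a Boolean combination of convex sets, so alternating sequences in $p(\Mon)$ have bounded length. By compactness, the same holds in $\theta(\Mon)$ for some $\theta\in p$.

Let $\nu(x)$ be the greatest length of an alternating sequence in $\theta(\Mon)\cap(-\infty,x]$, and put $m=\nu(a)$. A longest sequence for $a$ ends on the same side of $D$ as $a$, since otherwise we could append $a$. So we can append $b$, and $\nu(b)>m$. The required cut is $\{x\mid \nu(x)\leqslant m\}$.
\end{proof}

Automorphisms over $A$ act transitively on the locus of $p\in S_1(A)$. Hence either the locus is a singleton, or it has no endpoints and $p$ is nonalgebraic. For nonalgebraic $p$ and $B\supseteq A$ put
\[p^+_B=p(x)\cup\{x\notin J\mid J\text{ is a $B$-definable cut and }p(\Mon)\nsubseteq J\}.\]
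This is consistent because the cuts form a chain, and it determines a complete type over $B$ by Lemma \ref{Lemma cuts}. Its locus is a final part of $p(\Mon)$. Dually, $p$ has an extension $p^-_B$ whose locus is an initial part. For $a,b\models p$ define
\[a\tri b\quad\text{if and only if}\quad b\models p^+_{Aa},\]
and write $a\sim b$ if neither $a\tri b$ nor $b\tri a$. The type $p$ will be clear from the context. A {\em chain} is a $\tri$-increasing sequence.

\begin{Lemma}\label{Lemma tri}
Let $p\in S_1(A)$ be nonalgebraic.
\begin{enumerate}[(a)]
\item The relation $\tri$ is the locus of a complete 2-type over $A$, which implies $x<y$. For every $a\models p$ there are $a',a''$ with $a'\tri a\tri a''$.
\item If $a'\leqslant a\tri b\leqslant b'$ all realize $p$, then $a'\tri b'$.
\item If $a\tri b$, then $a\tri c\tri b$ for some $c$.
\item $\sim$ is an equivalence relation on $p(\Mon)$, and $\tri$ linearly orders its classes.
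\end{enumerate}
\end{Lemma}
\begin{proof}
(a) follows from the definition and the transitivity of the action on $p(\Mon)$.

(b) Choose $a''\tri a'$. The loci of $p^+_{Aa}$ and $p^+_{Aa''}$ are final parts, so $a\tri b'$ and $a''\tri b'$. Thus $a''\equiv a\,(Ab')$ by (a). Since $a''<a'\leqslant a$, Lemma \ref{Lemma cuts} gives $a'\equiv a\,(Ab')$.

(c) Choose $b'$ with $b\tri b'$. Then $a\tri b'$ by (b), so $ab'\equiv ab\,(A)$, and $a\tri b\tri b'$.

(d) By (a) and (b), $\tri$ is a strict partial order. If $a\tri b$ and $d\models p$, then comparing $d$ with the element $c$ from (c) gives $a\tri d$ or $d\tri b$. These two facts imply (d).
\end{proof}

By (a), (c) and Ramsey's theorem there are indiscernible chains indexed by $\mathbb Q$. The next lemma says that, when $T$ has few models, the gaps of such a chain cannot all be left empty.

\begin{Lemma}\label{Lemma gap}
Suppose that $T$ has few models. Let $p\in S_1(T)$ be nonalgebraic and let $(a_i\mid i\in\mathbb Q)$ be a chain in $p(\Mon)$. Then there are a finite subchain $\bar a$, consecutive terms $a_i,a_j$ of $\bar a$, and an element $b$ such that $a_i\tri b\tri a_j$ and $\tp(b/\bar a)$ is isolated.
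\end{Lemma}
\begin{proof}
Suppose not. For $I\subseteq\mathbb Q\cap(0,1)$ put $A_I=\{a_0,a_1\}\cup\{a_i\mid i\in I\}$. Since $\tri$ is type-definable, the condition
\[a_0\tri x\tri a_1\ \land\ \bigwedge_{i\in I}(x\tri a_i\lor a_i\tri x)\]
is expressed by a partial type $\Sigma_I(x)$ over $A_I$. No consistent formula over $A_I$ implies $\Sigma_I$. Indeed, we may regard such a formula as being over a finite subchain $\bar a\subseteq A_I$ containing $a_0$ and $a_1$. By smallness it has a solution $b$ whose type over $\bar a$ is isolated, and $b\models\Sigma_I$ places $b$ $\tri$-between two consecutive terms of $\bar a$.

So some countable model $M_I\supseteq A_I$ omits $\Sigma_I$. The $\sim$-classes of the elements $x\in p(M_I)$ with $a_0\tri x\tri a_1$ are then exactly those of the $a_i$ with $i\in I$. Hence the isomorphism type of $(M_I,a_0,a_1)$ determines the order type of $I$. There are $2^{\aleph_0}$ such order types, and a countable model contains only countably many pairs. Therefore $I(T,\aleph_0)=2^{\aleph_0}$, a contradiction.
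\end{proof}

\section{Nonexistence of shifts}\label{Section shifts}

\begin{Definition}
A {\em monotone family} is a uniformly definable family of cuts $f=(f(x)\mid x\in\Mon)$ such that $x\in f(x)$ for all $x$, and $f(x)\subseteq f(y)$ whenever $x\leqslant y$. For a cut $J$ put $f(J)=\bigcup_{x\in J}f(x)$, and call $J$ {\em $f$-closed} if $f(J)=J$. Let $f^1(x)=f(x)$ and $f^{n+1}(x)=f(f^n(x))$. We say that $f$ is a {\em shift at $c$} if $f^n(c)\subsetneq f^{n+1}(c)$ for all $n$.
\end{Definition}

These are the monotone shifts of \cite{MT1}, with the semiinterval $f(x)\cap[x,+\infty)$ replaced by the cut $f(x)$. Note that $J<a$ implies $f(J)\subseteq f(a)$.

In the next two lemmas we assume that $T$ is small, that $c$ is a constant, and that $f$ is a $0$-definable shift at $c$. The choice of $p$ and the minimality argument in the first lemma follow \cite[Lemmas 6.9 and 6.12]{MT1}.

\begin{Lemma}\label{Lemma limit}
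There are a nonalgebraic type $p\in S_1(T)$ with $c<p(\Mon)$ and a formula $\theta\in p$ such that:
\begin{enumerate}[(a)]
\item $p(\Mon)$ is convex in $\theta(\Mon)$.
\item If $a\tri b$ and $D$ is an $A$-definable set with $a\in D$ and $c<D$, then $D$ has a nonempty $A$-definable subset $D_0<b$.
\item If $a\tri b$ and $\tp(a/A)$ is isolated, then all realizations of $\tp(a/A)$ lie below $b$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $C=\bigcup_n f^n(c)$. Let $\Pi(x)$ say that $x\notin f^n(c)$ for all $n$, and that $x$ belongs to every $0$-definable cut containing $C$. Since $f$ is a shift, $\Pi$ is consistent, and its locus is convex. By smallness, the set of completions of $\Pi$ has an isolated point $p$. So $p(\Mon)=\Pi(\Mon)\cap\theta(\Mon)$ for some $\theta\in p$, which gives (a). We {\em claim}:
\begin{enumerate}[(1)]
\item every cut containing $C$ meets $p(\Mon)$;
\item every $f$-closed cut containing $c$ contains $p(\Mon)$.
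\end{enumerate}
If some $\phi\in p$ had no solution in $C$, then $\{x\mid x<\phi(\Mon)\}$ would be a $0$-definable cut containing $C$ and missing $p(\Mon)$, contrary to $\Pi\subseteq p$. So (1) follows by compactness. For (2), let the cut be $\psi(\Mon,\bar e)$, and intersect all sets $\psi(\Mon,\bar e')$ that are $f$-closed cuts containing $c$. The intersection is a $0$-definable cut containing $C$, so it contains $p(\Mon)$.

Take $d\models p$. Applying (1) to $(-\infty,d)$ shows that $p$ is nonalgebraic. Applying it to $\{x\mid d\notin f(x)\}$ shows that $p(\Mon)\nsubseteq f(a)$ for some, and hence for every, $a\models p$. By the definition of $\tri$, therefore, $a\tri b$ implies $f(a)<b$.

To prove (b), let $J=\{x\mid x<D\}$. This cut contains $c$ but not $a$, so by (2) it is not $f$-closed. Hence $D_0=D\cap f(J)$ is nonempty. It is $A$-definable, and $D_0\subseteq f(J)\subseteq f(a)<b$. For (c), apply (b) to the locus $D$ of $\tp(a/A)$; then $D_0=D$.
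\end{proof}

\begin{Lemma}\label{Lemma chains}
Let $p$ be as in Lemma \ref{Lemma limit}. For each $n\geqslant 2$, all chains of length $n$ in $p(\Mon)$ have the same type.
\end{Lemma}
\begin{proof}
The case $n=2$ is Lemma \ref{Lemma tri}(a). Assume the statement for $n$. Fix a chain $\bar a=(a_1,\dots,a_n)$ and put $G=\{x\mid a_1\tri x\tri a_2\}$. Deleting the second term of a chain of length $n+1$ leaves a conjugate of $\bar a$. So it suffices to show that all elements of $G$ have the same type over $\bar a$.

Suppose not. By Lemma \ref{Lemma cuts} there are $b,b'\in G$ and an $\bar a$-definable cut $J$ with $b\in J<b'$. Choose $b''$ with $b'\tri b''\tri a_2$. Lemma \ref{Lemma limit}(b), applied to $b'\tri b''$ and $D=\theta(\Mon)\smallsetminus J$, gives a nonempty $\bar a$-definable set $D_0\subseteq\theta(\Mon)$ with $b<D_0<b''$. By Lemma \ref{Lemma limit}(a) we have $D_0\subseteq p(\Mon)$, and so $D_0\subseteq G$.

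Let $M$ be an atomic model over $\bar a$. If $x,y\in p(M)$ and $x\tri y\leqslant a_2$, then $(x,y,a_3,\dots,a_n)$ is a chain, so it is conjugate to $\bar a$ by the induction hypothesis. The corresponding conjugate of $D_0$ is definable over $M$, so there is $z\in M$ with $x\tri z\tri y$. Starting from $a_1\tri a_2$ and bisecting repeatedly, we obtain a chain $(b_r)$ in $M$ indexed by the dyadic rationals $r\in[0,1]$.

Each $\tp(b_r/\bar a)$ is isolated, so the initial part $J_r$ generated by its locus is an $\bar a$-definable cut. By Lemma \ref{Lemma limit}(c), $b_r\in J_r<b_s$ whenever $r<s$. Hence the partial types
\[\{x\notin J_r\mid r<t\}\cup\{x\in J_s\mid s>t\}\qquad(t\in(0,1)\text{ irrational})\]
over $\bar a$ are consistent and pairwise contradictory. This contradicts smallness.
\end{proof}

\begin{Theorem}\label{Thm shifts}
If $T$ has few models, then there is no shift.
\end{Theorem}
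\begin{proof}
Suppose that $f$ is a shift at $c$. Name $c$ and finitely many elements over which $f$ is defined, and let $p$ be given by Lemma \ref{Lemma limit}. Apply Lemma \ref{Lemma gap} to any chain in $p(\Mon)$ indexed by $\mathbb Q$, obtaining $\bar a$ and $a_i\tri b\tri a_j$ with $\tp(b/\bar a)$ isolated. Choose $b'$ with $b\tri b'\tri a_j$. By Lemma \ref{Lemma chains}, $b\equiv b'\,(\bar a)$. This contradicts Lemma \ref{Lemma limit}(c).
\end{proof}

\section{Simplicity of semiintervals and convexity of types}\label{Section simple}

In the next proof we first pass to the type of $a$ over all definable classes that contain $S_a$, a device taken from \cite[Lemma 3.5]{MT2}. If $S_a$ were bounded in that type, then closing it under a monotone family would produce one more such class.

\begin{Proposition}\label{Prop simple}
If there is no shift, then $T$ has simple semiintervals.
\end{Proposition}
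\begin{proof}
Let $p\in S_1(A)$, $\prec$ and $S_a$ be as in Definition \ref{Def basic}(b). Choose a formula $S(x,y)$ over $A$ such that $S(a,y)$ relatively defines $S_a$, and write $S_x=S(x,p(\Mon))$ for $x\models p$. Let $H$ be the set of $A$-definable functions from $\Mon$ into a sort of $\Moneq$ that are constant on $S_a$. Put $B=A\cup\{h(a)\mid h\in H\}$ and $q=\tp(a/B)$. An $A$-automorphism taking $a$ to $x$ takes $h(a)$ to $h(x)$, so
\[q(\Mon)=\{x\in p(\Mon)\mid h(x)=h(a)\text{ for all }h\in H\}\supseteq S_a.\]
It suffices to prove $S_a=\{x\in q(\Mon)\mid a\preceq x\}$. Indeed, by compactness there is then a finite $H_0\subseteq H$ such that $p(x)$, $a\preceq x$ and $\bigwedge_{h\in H_0}h(x)=h(a)$ together imply $S(a,x)$. The equivalence relation $\bigwedge_{h\in H_0}h(x)=h(y)$ determines $S_a$.

Suppose, to the contrary, that $S_a\prec b$ for some $b\models q$. Then $q$ is nonalgebraic and $S_a\cap S_b=\emptyset$. From now on $\tri$ and $\sim$ refer to the type $q$ and the original order $<$. Put $R(x,y):=S(x,y)\lor S(y,x)$. We {\em claim}:
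\begin{enumerate}[(1)]
\item if $x,y\models q$ and $R(x,y)$ holds, then $x\sim y$.
\end{enumerate}
Otherwise, by Lemma \ref{Lemma tri}(a), either all pairs $x\tri y$ satisfy $S(x,y)$ or all of them satisfy $S(y,x)$. In the first case any $z$ with $\max(a,b)\tri z$ lies in $S_a\cap S_b$, and in the second any $z\tri\min(a,b)$ does. This proves (1).

Fix $d$ with $a\tri d$. By (1) and Lemma \ref{Lemma tri}(b), no $t,y\in q(\Mon)$ satisfy $t\leqslant a\land d\leqslant y\land R(t,y)$. By compactness, the same holds for $t,y\in\theta(\Mon)$ for some $\theta\in q$. Let $f(x)$ be the initial part of $\Mon$ generated by
\[\{x\}\cup\bigcup\{R(t,\Mon)\cap\theta(\Mon)\mid t\in\theta(\Mon),\ t\leqslant x\}.\]
Then $f$ is a $B$-definable monotone family and $f(a)<d$. By Lemma \ref{Lemma tri}(a), $f(x)<y$ whenever $x\tri y$. Since $a$ and $d$ are joined by chains of every finite length, $f^n(a)<d$ for all $n$.

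As $f$ is not a shift at $a$, we have $f^n(a)=f^{n+1}(a)$ for some $n$. Then, for every $x\models q$, the cut $f^n(x)$ is the least $f$-closed cut containing $x$. If $x\in S_a$, then $x\in f(a)$ and $a\in f(x)$, because $R$ is symmetric. So $a$ and $x$ lie in the same $f$-closed cuts. We conclude:
\begin{enumerate}[(1)]\setcounter{enumi}{1}
\item $f^n(x)=f^n(a)$ for all $x\in S_a$, whereas $f^n(d)\neq f^n(a)$.
\end{enumerate}
Write $f^n(x)=\gamma(\Mon,x,\bar h(a))$, where $\gamma$ is a formula over $A$ and $\bar h$ is a finite tuple from $H$. Let $g(x)$ be the canonical parameter of $\gamma(\Mon,x,\bar h(x))$. The function $g$ is $A$-definable, and $g(x)$ codes $f^n(x)$ for all $x\models q$. By (2), $g\in H$ and $g(d)\neq g(a)$. This contradicts $d\models q$.
\end{proof}

The next proof is a direct form of the argument in \cite[Lemmas 5.6 and 5.9]{MT2}.

\begin{Proposition}\label{Prop convex}
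Suppose that $T$ has few models and simple semiintervals. Then for every $p\in S_1(T)$ there is $\theta\in p$ such that $p(\Mon)$ is convex in $(\theta(\Mon),<)$.
\end{Proposition}
\begin{proof}
We may assume that $p$ is nonalgebraic. Apply Lemma \ref{Lemma gap} to an indiscernible chain $(a_i\mid i\in\mathbb Q)$ in $p(\Mon)$, obtaining $\bar a$ and $a_i\tri b\tri a_j$. The locus $X$ of $\tp(b/\bar a)$ is definable, and it is a convex subset of $p(\Mon)$ by Lemma \ref{Lemma cuts}. We {\em claim} that $X$ contains a pair $u\tri v$.

Choose a rational $k$ with $i<k<j$, and assume first that $b\leqslant a_k$. Put $a=a_i$, $B=\bar a\smallsetminus\{a\}$ and $q=\tp(a/B)$. By indiscernibility $a_k\models q$, so $b\models q$ by Lemma \ref{Lemma cuts}. The set
\[S_a=\{x\in q(\Mon)\mid (\exists y\in X)\ a\leqslant x\leqslant y\}\]
is a $(q,<)$-semiinterval containing $b$. Let $E$ determine it, and choose $b'$ with $ab\equiv bb'\,(B)$. Then $b\tri b'$, and $E(a,b)$ and $E(b,b')$ hold. Hence $b'\in S_a$. So $b<b'\leqslant y$ for some $y\in X$, which gives $b'\in X$. If $a_k<b$, the same argument with $a=a_j$ and the order $>$ gives $b'\in X$ with $b'\tri b$. The claim is proved.

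Thus $[u,v]\cap p(\Mon)\subseteq X$. By compactness, there is $\theta\in p$ with
\[[u,v]\cap\theta(\Mon)\subseteq X\subseteq p(\Mon).\]
By Lemma \ref{Lemma tri}(a), $[u',v']\cap\theta(\Mon)\subseteq p(\Mon)$ for all pairs $u'\tri v'$. Any two realizations of $p$ lie in such an interval, so $p(\Mon)$ is convex in $\theta(\Mon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm main}]
By Theorem \ref{Thm shifts} there is no shift. Proposition \ref{Prop simple} gives (1), and then Proposition \ref{Prop convex} gives (2).
\end{proof}

\section{Martin's conjecture}\label{Section Martin}

The theory $T$ is {\em almost $\aleph_0$-categorical} if $p_1(x_1)\cup\dots\cup p_n(x_n)$ has only finitely many completions whenever $p_1,\dots,p_n\in S_1(T)$. For small $T$, let $L_1(T)$ be the fragment of $L_{\omega_1,\omega}$ generated by the first-order formulae and the conjunctions $\bigwedge s$ for $s\in S(T)$. {\em Martin's conjecture} for $T$ asserts that, if $T$ has few models, then any two $L_1(T)$-equivalent countable models of $T$ are isomorphic.

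We follow the back-and-forth plan of \cite[Section 6]{MT2}, but avoid its use of the triviality of types with exactly one definable end.

For nonalgebraic $p\in S_1(A)$, the types $p^+_B$ are the restrictions of one $A$-invariant global type, and so are the types $p^-_B$. We call these two global types the {\em ends} of $p$, and write $\mathfrak p_B$ for the restriction of an end $\mathfrak p$ to $B$. As usual, $p\nwor q$ means that $p(x)\cup q(y)$ is incomplete. The first lemma below is a case of \cite[Corollary 6.14]{MTwom}; the second is folklore (see \cite[Fact 6.2]{MT2}).

\begin{Lemma}\label{Lemma ends}
Let $p,q\in S_1(A)$ and $p\nwor q$. For each end $\mathfrak q$ of $q$ there is an end $\mathfrak p$ of $p$ such that $\mathfrak p_B\nwor\mathfrak q_B$ for all $B\supseteq A$.
\end{Lemma}
\begin{proof}
Both types are nonalgebraic, and by symmetry we may assume $\mathfrak q_B=q^+_B$. By Lemma \ref{Lemma cuts} there is a formula $\phi(x,y)$ over $A$ such that $\phi(a,q(\Mon))$ is a nonempty proper initial part of $q(\Mon)$ for all $a\models p$. The sets $Y_b=\phi(p(\Mon),b)$, for $b\models q$, are nonempty, conjugate over $A$, and linearly ordered by inclusion. If $u<Y_b<v$ for some $u,v\models p$, then an $A$-automorphism taking $u$ to $v$ would move $Y_b$ off itself, which is impossible.

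So the sets $Y_b$ are all unbounded in $p(\Mon)$ on the same side. The end $\mathfrak p$ on that side contains $\phi(x,b)$ for all $b\models q$. Given $B$, take $b\models\mathfrak q_B$, then $a\models\mathfrak p_{Bb}$, then $b'\models\mathfrak q_{Ba}$. Now $\phi(a,b)\land\lnot\phi(a,b')$ witnesses $\mathfrak p_B\nwor\mathfrak q_B$.
\end{proof}

\begin{Lemma}\label{Lemma orth}
If $T$ has few models, then there is no sequence $(a_n\mid n\in\omega)$ in $\Mon$ such that each $p_n=\tp(a_n)$ is nonisolated and has a unique extension over $a_{<n}$.
\end{Lemma}
\begin{proof}
Given such a sequence, $\bigcup_n p_n(x_n)$ is complete by induction, so $p_n$ has a unique extension over $\{a_m\mid m\neq n\}$. A consistent formula over this set implying $p_n$ would therefore define $p_n(\Mon)$. Being invariant, $p_n(\Mon)$ would be $0$-definable, but $p_n$ is nonisolated. So, for every $I\subseteq\omega$, some countable model contains $\{a_n\mid n\in I\}$ and omits all $p_n$ with $n\notin I$. These models are pairwise nonisomorphic.
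\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm Martin}]
Let $T$ be almost $\aleph_0$-categorical with few models. First we show:
\begin{enumerate}[(1)]
\item if $B\subseteq\Mon$ is finite and $r\in S_1(B)$ is a nonisolated extension of $p\in S_1(T)$, then $p$ is nonisolated and $r$ is $p^-_B$ or $p^+_B$.
\end{enumerate}
Since $p$ has finitely many extensions over $B$, we have $r(\Mon)=p(\Mon)\cap\psi(\Mon)$ for a formula $\psi$ over $B$. So $p$ is nonisolated. Let $u\models p^-_B$ and $v\models p^+_B$, and let $\theta$ be given by Proposition \ref{Prop convex}. If $r$ were neither of these two types, then $r(\Mon)=(u,v)\cap\theta(\Mon)\cap\psi(\Mon)$ would be definable and $B$-invariant, so $r$ would be isolated. This proves (1).

Let $M,N\prec\Mon$ be countable and $L_1(T)$-equivalent. They realize the same types from $S_1(T)$; let $\mathcal P$ be the set of ends of the nonisolated ones. Choose $a_0,a_1,\ldots\in M$, for as long as possible, so that $\tp(a_i)$ is nonisolated and has a unique extension over $a_{<i}$. By Lemma \ref{Lemma orth} this stops at a finite tuple $\bar a$. Then every nonisolated type from $S_1(T)$ realized in $M$ has more than one extension over $\bar a$, so its two ends differ over $\bar a$. Let $\mathcal P_0\subseteq\mathcal P$ be the finite set of ends of the types $\tp(a_i)$. We {\em claim}:
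\begin{enumerate}[(1)]\setcounter{enumi}{1}
\item for each $\mathfrak q\in\mathcal P$ there is $\mathfrak p\in\mathcal P_0$ such that, for all finite $B\supseteq\bar a$, a model containing $B$ realizes $\mathfrak q_B$ if and only if it realizes $\mathfrak p_B$.
\end{enumerate}
Let $\mathfrak q$ be an end of $q$, and let $i$ be least such that $q$ has more than one extension over $a_{\leqslant i}$. The unique extensions of $\tp(a_i)$ and $q$ over $a_{<i}$ are not weakly orthogonal, and they have the same ends as $\tp(a_i)$ and $q$. Lemma \ref{Lemma ends} gives $\mathfrak p\in\mathcal P_0$ with $\mathfrak p_B\nwor\mathfrak q_B$ for all $B\supseteq\bar a$. If a model contains $B$ and some $a\models\mathfrak p_B$, then $\mathfrak q_B$ has an extension $r\neq\mathfrak q_{Ba}$ over $Ba$. The other end of $q$ differs from $\mathfrak q$ already over $B$, so $r$ is isolated by (1). Hence $r$ is realized in the model. The converse is symmetric, which proves (2).

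Let $\mathcal B$ consist of those $\mathfrak p\in\mathcal P_0$ for which $M$ omits $\mathfrak p_B$ for some finite $B\subseteq M$. As $\mathcal B$ is finite, one finite tuple $\bar c\supseteq\bar a$ from $M$ witnesses this for all of them. By the invariance of ends, the following statements are expressed by $L_1(T)$-sentences:
\begin{itemize}
\item there is $\bar x\models\tp(\bar c)$ such that $\mathfrak p_{\bar x}$ is omitted for all $\mathfrak p\in\mathcal B$;
\item $\mathfrak p_{\bar x}$ is realized for every $\bar x\models s$ \ (one sentence for each $\mathfrak p\in\mathcal P_0\smallsetminus\mathcal B$ and $s\in S(T)$).
\end{itemize}
They hold in $M$, and hence in $N$. After moving $N$ by an automorphism, we may assume that $\bar c$ witnesses the first sentence in $N$ as well. Now let $B\supseteq\bar c$ be a finite subset of either model. For $\mathfrak p\in\mathcal P_0$, that model realizes $\mathfrak p_B$ exactly when $\mathfrak p\notin\mathcal B$. By (2), for $\mathfrak q\in\mathcal P$, whether it realizes $\mathfrak q_B$ depends only on $\mathfrak q$.

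It follows that the finite partial elementary maps from $M$ to $N$ that fix $\bar c$ form a back-and-forth system. Indeed, by (1), the type of a new element over the domain or range $B$ of such a map is either isolated or equal to $\mathfrak q_B$ for some $\mathfrak q\in\mathcal P$. In both cases the corresponding type is realized in the other model. Thus $M\cong N$.
\end{proof}

\section{Concluding remarks}\label{Section remarks}

Weak quasi-o-minimality enters the proofs only through Lemma \ref{Lemma cuts}. In the proof of Theorem \ref{Thm main}, the bound on the number of models is used only through smallness and Lemma \ref{Lemma gap}.

We have not treated the other results of \cite{MT2}. These include the versions of Theorem \ref{Thm main} for a single weakly o-minimal type in an arbitrary theory, and the analysis of binarity on which \cite[Theorem 3]{MT2} depends.

\end{document}
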